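# Diffusive limit of a tracer in a locally stationary flow: beyond quasi-periodic Gaussian Markov fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komorowski and Chojecki proved that a tracer without molecular diffusion converges to a diffusion when the velocity is a finite sum of slowly modulated Ornstein–Uhlenbeck Fourier modes. We prove this convergence for a much larger class of incompressible flows. The field need not be quasi-periodic, Gaussian or Markov, and its memory may decay only polynomially. It must contain a nondegenerate Gaussian component, which may be arbitrarily small. We show that the limiting generator is in divergence form, with the Green–Kubo matrix of the frozen flow as coefficient. For smooth data the weak error is $O(\varepsilon)$. Under a reflection symmetry it is $O(\varepsilon^2)$, which is optimal.

## 1. Introduction and results

### 1.1 The problem and earlier work

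Let $d\ge2$ and let $\Theta\subset\mathbb R^m$ be a compact box. Let $H(t,x,\theta)$, $\theta\in\Theta$, be a random antisymmetric $d\times d$ matrix field, stationary in $(t,x)$. Write $(\operatorname{div}H)_j=\sum_l\partial_{x_l}H_{lj}$. A profile $\vartheta:\mathbb R^d\to\Theta$ defines the incompressible, locally stationary velocity
$$V_\varepsilon(t,x)=\operatorname{div}\big[H(t,x,\vartheta(\varepsilon x))\big].$$
The tracer $x_\varepsilon(\tau;\tau_0,y)$ solves
$$\dot x_\varepsilon=\varepsilon^{-1}V_\varepsilon(\tau/\varepsilon^2,x_\varepsilon/\varepsilon),\qquad x_\varepsilon(\tau_0)=y.$$
The function $u_\varepsilon(\tau,y)=u_0(x_\varepsilon(\tau_*;\tau,y))$ solves the corresponding advection equation with value $u_0$ at the terminal time $\tau_*$.

For *stationary* flows, Gaussian limits are known for:

- Gaussian fields with finite range of dependence in time [KP];
- Markov fields with a spectral gap [CX, FK1];
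- Gaussian fields with completely monotone, exponentially decaying time correlations, which embed in Markov fields with a gap [C].

Stationary Ornstein–Uhlenbeck flows without a gap are studied in [FK2, KO]. Locally stationary media with molecular diffusion are treated in [Rh].

For locally stationary flows without molecular diffusion, the best result I know is that of Komorowski and Chojecki [KC]. There $H$ is a finite sum of Fourier modes. The amplitudes are Ornstein–Uhlenbeck processes whose variances and rates are $C_b^2$ functions of $\varepsilon x$, bounded away from zero. They obtain convergence in law to a diffusion, without a rate. Their regularity theory for the corrector relies on the number of modes being finite.

### 1.2 The theorem

We assume that $H=G+R$, where $G$ and $R$ are independent and satisfy the following conditions.

**(G)** For some integer $q\ge0$,
$$G(t,x,\theta)=\operatorname{Re}\int_{-\infty}^t\!\int_\Xi \sigma(\xi,\theta)\,e^{i\mathbf k(\xi)\cdot x}(t-s)^q e^{-\alpha(\xi,\theta)(t-s)}\,w(ds,d\xi).\tag{1.1}$$
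Here $(\Xi,\mu)$ is a standard Borel space with a finite measure. The real and imaginary parts of $w$ are independent white noises of intensity $ds\,\mu(d\xi)$. The map $\mathbf k:\Xi\to\mathbb R^d$ is bounded. The complex antisymmetric matrix $\sigma$ and the complex number $\alpha$ are bounded together with each of their $\theta$-derivatives, and $\inf\operatorname{Re}\alpha>0$. For every $\theta$, the vector $\operatorname{div}G(0,0,\theta)$ has nonsingular covariance.

**(R1)** $R$ is centred and stationary in $(t,x)$, and $t\mapsto R(t)$ is continuous with values in $C^\infty(\mathbb R^d\times\Theta)$. For all multi-indices $\beta$ and all $p<\infty$,
$$\sup_\theta E\Big[|\partial^\beta_{x,\theta}R(0,0,\theta)|^p+e^{p|\nabla_x^2R(0,0,\theta)|}\Big]<\infty .$$

**(R2)** $R$ can be coupled with a copy $R'$, independent of $(R(t))_{t\le0}$, so that $(R,R')$ is stationary in $x$ and
$$\sup_\theta E|R(t,0,\theta)-R'(t,0,\theta)|\le C(1+t)^{-n},\qquad t\ge0 .$$

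No spatial mixing is assumed. Let $W=\operatorname{div}H$, with $\theta$ held fixed, and let $\Phi^\theta_{s,t}$ be the flow of this *frozen* field. Define
$$a_{ij}(\theta)=\int_0^\infty E\big[W_i(0,0,\theta)\,W_j(t,\Phi^\theta_{0,t}(0),\theta)\big]dt,\qquad 
\mathcal Lf=\sum_{i,j}\partial_{y_i}\big(a_{ij}(\vartheta(y))\,\partial_{y_j}f\big).\tag{1.2}$$

**Theorem.** There is a finite $n_0=n_0(d,m)$ such that (G), (R1), and (R2) with $n\ge n_0$ imply the following.

**(a)** The integral in (1.2) converges, $a\in C^2(\Theta)$, and the symmetric part of $a$ is uniformly positive definite.

**(b)** Let $\vartheta\in C_b^2$. For every $(\tau_0,y)$, the process $x_\varepsilon(\cdot;\tau_0,y)$ converges in law in $C([\tau_0,\infty);\mathbb R^d)$ to the diffusion with generator $\mathcal L$ started at $y$.

**(c)** Let $\vartheta,u_0\in C_b^\infty$. Let $\bar u$ be the bounded solution of $\partial_\tau\bar u+\mathcal L\bar u=0$ with $\bar u(\tau_*)=u_0$. Then
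$$\sup_{0\le\tau\le\tau_*,\ y\in\mathbb R^d}|Eu_\varepsilon(\tau,y)-\bar u(\tau,y)|\le C\varepsilon .\tag{1.3}$$
If the field $H(t,-x,\theta)$ has the same law as $H$, the bound improves to $C\varepsilon^2$. For every admissible field there is a $u_0$ for which the left side of (1.3) is at least $c\varepsilon^2$ for small $\varepsilon$.

The new points are the class of fields, the formula (1.2) for the locally stationary limit, and the rates. To my knowledge, (b) is new for this class even when $\vartheta$ is constant. It does not contain the stationary results above, whose hypotheses are different. The exponent $n_0$ is not computed.

### 1.3 Examples and remarks

**Infinitely many modes and no spectral gap.** Let $H$ be given by (1.1) with $q=0$, $\alpha>0$, and $\sqrt{2\alpha}\,\sigma$ in place of $\sigma$. Assume that:

- $\sigma$, its $\theta$-derivatives, and the $\theta$-derivatives of $\log\alpha$ of positive order are bounded;
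- $|\mathbf k|+\alpha$ has all $\mu$-moments, and $\int\alpha^{-2n_0}d\mu<\infty$;
- $W(0,0,\theta)$ has nonsingular covariance for every $\theta$.

Then the theorem applies. Fix $\theta_0$ and let $G$ consist of the modes with $|\mathbf k|+\alpha(\cdot,\theta_0)+\alpha(\cdot,\theta_0)^{-1}\le K$. For large $K$ it satisfies (G). The remaining modes form a Gaussian field $R$ satisfying (R1). Resampling their noise at negative times gives $E|R-R'|^2\le C\int e^{-2\alpha t}d\mu\le Ct^{-2n_0}$, which is (R2).

**The model of [KC].** Here $\Xi$ is finite, $R=0$, and $\theta$ lists the amplitudes and rates. The model is reflection symmetric. It satisfies (G) unless all wave vectors are parallel, and Remark 7 proves (b) in that remaining case.

**Non-Gaussian fields.** Let $(t_i,x_i)$ be a homogeneous Poisson process. Let $\Lambda$ be smooth and antisymmetric, vanishing for $t\le0$ and for $|x|\ge1$, with all derivatives $O(t^{-n_0-1})$. After centring, $R=\sum_i\Lambda(t-t_i,x-x_i,\theta)$ satisfies (R1) by Campbell's formula. It satisfies (R2) by resampling the points with $t_i\le0$.

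**One cannot take $G=0$.** Let $d=2$. From a Poisson process on $\mathbb R$, keep the points $t_j$ with no other point in the preceding unit of time. Give them independent uniform marks $z_j\in\mathbb R^2/\mathbb Z^2$. During $[t_j,t_j+1]$, move a point $p(t)$ from $z_{j-1}$ to $z_j$ with a fixed smooth time profile and with displacement in $[1,2)\times[0,1)$. At other times $p$ rests. Let $R_{12}$ be the $\mathbb Z^2$-periodization of
$$\rho(x-p)\,[\dot p_2(x_1-p_1)-\dot p_1(x_2-p_2)],$$
where $\rho$ is an even bump function of small support, equal to $1$ near $0$. This field satisfies (R1), and (R2) with exponential decay. But its velocity equals $\dot p$ near $p$. So with positive probability the tracer follows $p$ forever and is ballistic.

**The drift in [KC].** The drift printed in [KC, §5.5] differs from that in (1.2). For one mode in $d=2$, with constant rate $\alpha$ and amplitude $\sigma(y)$, it gives the generator $\alpha^{-1}\sigma^2(k^\perp\!\cdot\nabla)^2$. Formula (1.2) gives $\alpha^{-1}(k^\perp\!\cdot\nabla)\sigma^2(k^\perp\!\cdot\nabla)$. In general only the second preserves Lebesgue measure, as incompressibility requires. The difference appears to come from an Itô covariation term of order one that is discarded in [KC, §5.1].

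### 1.4 Method

The noise $w$ contains directions that move the tracer during a unit time interval and leave the frozen field unchanged afterwards. Integrating by parts in these directions gives derivative bounds that are uniform in time (§3). It also bounds the gradient of a conditional expectation by its loss of $L^2$ norm in one time step. This lets us deduce Lagrangian decorrelation from (R2) without a spectral gap (§4). We then build correctors of higher order (§5) and use perturbed test functions (§6–7).

The use of Malliavin calculus for corrector regularity comes from [KC], which follows [HM]. The conditioned-shift form of the perturbed test function method goes back to Kurtz [K].

## 2. Preliminaries

Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Convention on $n_0$.** A quantity *decays rapidly* in $T$ if, for each $N$, it is $O(\langle T\rangle^{-N})$ once $n$ exceeds a threshold. The threshold may depend on $N,d,m$, on the orders of derivatives and Lebesgue exponents involved, and on the algebraic form of the expression. It may not depend on the field. In the same way, the correctors of §5 have any prescribed finite number of derivatives and moments once $n$ is large. The proof uses finitely many such statements, and these determine $n_0$. A reader who assumes (R2) for every $n$ can ignore this convention.

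Let $\mathcal F_t$ be generated by $w$ and $R$ up to time $t$. Let $w'$ equal $w$ at positive times and be an independent copy at negative times. Take $(w,w')$ independent of $(R,R')$. Then $(w',R')$ has the law of $(w,R)$ and is independent of $\mathcal F_0$. Let $H',W'$ be the fields built from it.

Translation by $z$ acts on the probability space by translating $R,R'$ and multiplying $w,w'$ by $e^{i\mathbf k\cdot z}$. A field is *stationary* if it is covariant under this action. For a stationary field $\psi(x,\theta)$, put $\|\psi\|_p=\|\psi(0,\theta)\|_{L^p}$ and
$$\|\psi\|_{k,p}=\sum_{|\beta|\le k}\|\partial_x^\beta\psi\|_p,\qquad [\psi]_{k,p}=\sup_\theta\sum_{|\beta|\le k}\|\partial^\beta_{x,\theta}\psi\|_p .$$
We call $\psi$ *regular* if it is smooth and all these norms are finite.

Sobolev's inequality on unit cubes gives, for $p>\max(d+m,d/\delta)$,
$$\Big\|\sup_{x,\theta}\langle x\rangle^{-\delta}|\psi(x,\theta)|\Big\|_{L^p}\le C[\psi]_{1,p}.\tag{2.1}$$
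In particular our velocity fields grow sublinearly, so their flows are global. Conditional expectations of regular fields, given translation invariant $\sigma$-fields, have regular versions. These commute with differentiation, and with evaluation at points measurable for the conditioning $\sigma$-field.

The Landau–Kolmogorov inequality for $L^p$-valued functions gives
$$[\psi]_{k,p}\le C[\psi]_{0,p}^{1/2}[\psi]_{2k,p}^{1/2}.\tag{2.2}$$
Together with (G), (R1), (R2) and Hölder's inequality, it shows that
$$[R(t)-R'(t)]_{k,p}+[H(t)-H'(t)]_{k,p}\ \text{ decays rapidly in }t\ge0.\tag{2.3}$$

Let $\Phi_{s,t}$ be the frozen flow of $W$, or more generally of $W^\lambda=(1-\lambda)W+\lambda W'$ with $\lambda\in[0,1]$. Put
$$(S_{s,t}\psi)(x,\theta)=\psi(\Phi^\theta_{s,t}(x),\theta).$$
Incompressibility gives the classical identities [PS]
$$E\,S_{s,t}\psi=E\psi,\qquad\|S_{s,t}\psi\|_p=\|\psi\|_p\tag{2.4}$$
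for stationary $\psi$. Indeed, for $\psi\ge0$ and any probability density $\rho$,
$$E\psi(\Phi(0))=E\!\int\!\rho(x)\psi(\Phi(x))\,dx=E\!\int\!\rho(\Phi^{-1}(z))\psi(z)\,dz=E\!\int\!\rho(z+\Phi^{-1}(0))\psi(0)\,dz=E\psi(0).$$

By (2.4) and Jensen's inequality, $\exp\int_s^t|\nabla_xW^\lambda(r,\Phi_{s,r}(0))|\,dr$ has all moments. The variational equations and Gronwall's lemma then give all moments for all derivatives of $\Phi_{s,t}$, uniformly when $t-s$ is bounded. Hence $S_{s,t}$ preserves regularity, and
$$\|S_{s,t}\psi\|_{k,p}\le C\|\psi\|_{k,2p}\qquad(0\le t-s\le1).\tag{2.5}$$
Finally, if $\partial$ is a derivative in $\theta$ or in $\lambda$, variation of constants gives
$$\partial S_{s,t}\psi=S_{s,t}\partial\psi+\int_s^tS_{s,r}\big(\partial W^\lambda(r)\cdot\nabla_x\big)S_{r,t}\psi\,dr.\tag{2.6}$$

## 3. Smoothing by the Gaussian component

In this section $\theta$ and $\lambda$ are fixed and all times are nonnegative. Constants do not depend on $\theta$, $\lambda$ or the times. Let $\mathcal E_t\supset\mathcal F_t$ be generated by the whole of $R$ and $R'$, and by $w,w'$ up to time $t$.

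Regard $L^2(dr\,d\mu;\mathbb C)$ as a real Hilbert space, and put $w(g)=\operatorname{Re}\int\bar g\,dw$. Let $\mathcal K_s$ be the closed subspace of functions $g$ supported in $[s,s+1]\times\Xi$ such that
$$\int r^je^{\alpha(\xi,\theta)r}g(r,\xi)\,dr=0\qquad\text{for }0\le j\le q\text{ and a.e. }\xi .$$
Let $\mathcal G_s$ be generated by $\mathcal E_0$ and the variables $w(g)$ with $g\perp\mathcal K_s$. The definitions give the following.

- $\mathcal K_s$ and $\mathcal G_s$ are translation invariant, and $\mathcal E_s\subset\mathcal G_s$.
- The Gaussian family $w(\mathcal K_s)$ is independent of $\mathcal G_s$.
- For $t\ge s+1$, the field $W^\lambda(t,\cdot,\theta)$ is $\mathcal G_s$-measurable. Its $\theta$-derivatives need not be.

Let $\mathcal P_M$ be the space of square integrable variables that, given $\mathcal G_s$, lie in the Wiener chaoses of $w(\mathcal K_s)$ of order at most $M$. Each of $\mathcal E_{s+1}$ and $\mathcal F_{s+1}$ is generated by $w(\mathcal K_s)$ and a sub-$\sigma$-field of $\mathcal G_s$. Therefore
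$$\text{conditioning on }\mathcal E_{s+1}\text{ or on }\mathcal F_{s+1}\text{ preserves }\mathcal P_M,\quad M\ge0.\tag{3.1}$$

Let $D$ be the Malliavin derivative along $\mathcal K_s$, and $D^*$ its adjoint. A variable is *$D$-smooth* if it and all its $D$-derivatives have all moments. We use the following standard facts, applied conditionally on $\mathcal G_s$ and then integrated; see [N, Chapter 1 and §2.1] and [S].

- A variable that is $C^\infty$ along Cameron–Martin directions is $D$-smooth if it and the Hilbert–Schmidt norms of its derivatives have all moments.
- $D$-smoothness is preserved, with bounds, by products, by $D$ and $D^*$, and by inverting a matrix whose inverse has all moments.
- On $\mathcal P_M$ one has $\|D^j\psi\|_{L^p}\le C\|\psi\|_{L^p}$ for $p\ge2$.

**Lemma 1.** The vector $\Phi=\Phi_{s,s+1}(0)$ and all the derivatives $\partial_x^\beta\Phi_{s,s+1}(0)$ are $D$-smooth. The matrix $\Gamma=(\langle D\Phi_i,D\Phi_j\rangle)$ is invertible, and $\Gamma^{-1}$ has all moments.

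*Proof.* Put $b_j=i\sum_l\mathbf k_l\sigma_{lj}$. Shifting $w$ by $g\in\mathcal K_s$ adds to $W^\lambda(t,x)$ the deterministic field
$$\operatorname{Re}\int_s^t\!\int_\Xi b\,e^{i\mathbf k\cdot x}(t-r)^qe^{-\alpha(t-r)}g\,d\mu\,dr.\tag{3.2}$$
Each $x$-derivative of this field is bounded by $C\|g\|$. So the flow is $C^\infty$ in $(x,g)$. Its mixed derivatives at $g=0$ solve linear equations with matrix $\nabla_xW^\lambda$. The forcing terms are tensor polynomials in lower order derivatives, in the derivatives of $W^\lambda$ along the path, and in the bounded vectors $D\partial_x^\beta W^\lambda$. Induction, (2.4) and Gronwall's lemma prove the first claim.

By (G) and compactness, there is $c_0>0$ with $\int|b\cdot\zeta|^2d\mu\ge c_0$ for all unit vectors $\zeta\in\mathbb R^d$. For $\varphi\in C_c^\infty(s,s+1)$ take
$$g=\frac{\bar b\cdot\zeta}{q!}\,(\partial_r+\alpha)^{q+1}\varphi .$$
Integration by parts shows that $g\in\mathcal K_s$ and that (3.2) equals $\varphi(t)Y(x)$, where
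$$Y(x)=\operatorname{Re}\int b\,(\bar b\cdot\zeta)\,e^{i\mathbf k\cdot x}d\mu,\qquad\zeta\cdot Y(0)\ge c_0 .$$
With $J_t=\nabla\Phi_{s,t}(0)$, we obtain
$$J_{s+1}^{-1}\langle D\Phi,g\rangle=\int\varphi(t)\,J_t^{-1}Y(\Phi_{s,t}(0))\,dt .$$
Almost surely this holds for all $\varphi$ and $\zeta$ at once, so we may choose them depending on the realization.

The time derivative of $J_t^{-1}Y(\Phi_{s,t}(0))$ is bounded by $C|J_t^{-1}|(|W^\lambda|+|\nabla_xW^\lambda|)$ along the path. Hence
$$|J_t^{-1}Y(\Phi_{s,t}(0))-Y(0)|\le\Lambda\sqrt{t-s},$$
where $\Lambda\ge c_0$ has all moments and does not depend on $\zeta$. Let $\ell=(c_0/2\Lambda)^2$. Take for $\varphi$ a rescaled nonnegative bump of integral one, supported in $(s,s+\ell)$. Then
$$\zeta\cdot J_{s+1}^{-1}\langle D\Phi,g\rangle\ge c_0/2,\qquad\|g\|\le C\ell^{-q-2}.$$
Since $\zeta$ is arbitrary, $J_{s+1}^{-1}\Gamma J_{s+1}^{-\top}\ge c\,\ell^{2q+4}I$. Thus $|\Gamma^{-1}|\le C|J_{s+1}^{-1}|^2\ell^{-2q-4}$, which has all moments. ∎

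**Lemma 2.** (i) If $\psi$ is regular and $\psi(x)\in\mathcal P_M$ for all $x$, then
$$\big\|E[S_{s,s+1}\psi\mid\mathcal G_s]\big\|_{k,p}\le C_{k,p,M}\|\psi\|_{2p}.$$
(ii) There is a random vector $\Pi$, with uniformly bounded moments of every order and $E[\Pi\mid\mathcal G_s]=0$, such that
$$E[\nabla(S_{s,s+1}\psi)(0)\mid\mathcal G_s]=E[\psi(\Phi)\Pi\mid\mathcal G_s]$$
whenever $\psi$ is a $\mathcal G_s$-measurable regular field or a deterministic linear function.

*Proof.* Put $h_i=\sum_j(\Gamma^{-1})_{ij}D\Phi_j$. These vectors are $D$-smooth, and $\langle D\Phi_j,h_i\rangle=\delta_{ij}$. The chain rule and duality give (ii), with $\Pi_i=D^*\big(\sum_j\partial_{x_i}\Phi_j\,h_j\big)$.

For (i), fix an orthonormal basis of $\mathcal K_s$. Suppose first that, given $\mathcal G_s$, the field $\psi$ depends on finitely many of the corresponding Gaussian coordinates. Let $\eta=D^j\partial_x^\gamma\psi$, and let $Z$ be $D$-smooth with values in $\mathcal K_s^{\otimes j}$. Differentiate $\langle\eta(\Phi),Z\rangle$ in the direction $h_i$ and use duality:
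$$E[\langle(\partial_i\eta)(\Phi),Z\rangle\mid\mathcal G_s]
=E\big[\langle\eta(\Phi),Z\,D^*h_i-D_{h_i}Z\rangle-\langle(D\eta)(\Phi),h_i\otimes Z\rangle\bigm|\mathcal G_s\big].$$
Each use of this identity removes one spatial derivative from $\psi$. Expanding $\partial^\beta_x(\psi\circ\Phi_{s,s+1})$ by the chain rule and iterating, we get
$$E[\partial_x^\beta(S_{s,s+1}\psi)(0)\mid\mathcal G_s]=\sum_{j\le|\beta|}E[\langle(D^j\psi)(\Phi),Z_{\beta,j}\rangle\mid\mathcal G_s].\tag{3.3}$$
The weights $Z_{\beta,j}$ are $D$-smooth and do not depend on $\psi$.

For general $\psi$, condition on $\mathcal G_s$ and the first $I$ coordinates, and let $I\to\infty$. By martingale convergence and the bound on $\mathcal P_M$, all the $D^j\partial_x^\gamma\psi(x)$ converge in every $L^p$, boundedly in $x$. By the weighted Sobolev inequality behind (2.1), they also converge after substituting $x=\Phi$. So (3.3) holds in general.

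The field $|D^j\psi(x)|$ is stationary. By (2.4),
$$\|(D^j\psi)(\Phi)\|_{L^{2p}}=\|D^j\psi(0)\|_{L^{2p}}\le C\|\psi\|_{2p}.$$
Hölder's inequality in (3.3) finishes the proof. ∎

A *coefficient at time $t$* is the sum of a regular $\mathcal E_0$-measurable field and a regular field whose values are Wiener integrals against $w|_{[0,t]}$. Constants and $(x,\theta)$-derivatives of entries of $H(t)$ or $H'(t)$ are examples. A *chain starting at $t_0$* is a field
$$\Psi=S_{t_0,t_1}F_1\partial_x^{\beta_1}S_{t_1,t_2}F_2\,\partial_x^{\beta_2}\cdots S_{t_{M-1},t_M}F_M,\qquad t_0\le t_1\le\dots\le t_M .$$
Here $F_i$ is a coefficient at time $t_i$, and each operator acts on everything to its right. The *type* of the chain is $(M,\beta_1,\dots,\beta_{M-1})$.

**Lemma 3.** For each type and all $k,p$, there are $k',p'$ depending only on these data, and a constant $C$ independent of the times, such that
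$$\big\|E[\Psi\mid\mathcal E_{t_0}]\big\|_{k,p}\le C\prod_i\|F_i\|_{k',p'}.$$

*Proof.* Write $s=t_0$, $t=t_1$ and $\Psi=S_{s,t}\psi$. We claim that
$$\|E[\Psi\mid\mathcal E_s]\|_{k,p}\le C\|E[\psi\mid\mathcal E_t]\|_{k,2p}.\tag{3.4}$$
If $t-s\le1$, this follows from the tower property and (2.5).

If $t-s>1$, all flows in $S_{s+1,t}\psi$ are $\mathcal G_s$-measurable, and each coefficient is affine in $w(\mathcal K_s)$. So this field has values in $\mathcal P_M$. By (3.1), so does $\tilde\psi=E[S_{s+1,t}\psi\mid\mathcal E_{s+1}]$. Moreover $E[\Psi\mid\mathcal E_s]=E[S_{s,s+1}\tilde\psi\mid\mathcal E_s]$, and $\|\tilde\psi\|_{2p}\le\|E[\psi\mid\mathcal E_t]\|_{2p}$ by (2.4). Lemma 2(i) now gives (3.4).

If $M=1$, then $\psi=F_1$ and we are done. Otherwise $E[\psi\mid\mathcal E_t]=F_1\partial_x^{\beta_1}E[\Psi_1\mid\mathcal E_t]$ for a shorter chain $\Psi_1$ starting at $t$. Hölder's inequality and induction complete the proof. ∎

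## 4. Lagrangian decorrelation

**Proposition 4.** Let $\Psi$ be a chain of fixed type for the flow of $W$, starting at time $T$. Suppose each $F_i$ is either $1$ or an $(x,\theta)$-derivative of fixed order of an entry of $H(t_i)$. Then
$$\big\|E[S_{0,T}\Psi\mid\mathcal F_0]-E\Psi\big\|_2$$
decays rapidly in $T$, uniformly in $\theta$ and in the times $t_i$.

*Proof.* **Step 1: truncation.** Let $\tilde G$ be $G$ with the noise before time $T/2$ deleted. Replace $H$ by $\tilde G+R$ in the coefficients, but not in the flows. Each coefficient changes by $O(e^{-cT})$ in every norm. By multilinearity and Lemma 3, the quantity to be estimated also changes by $O(e^{-cT})$. From now on $\Psi$ denotes the modified chain.

For integers $0\le r\le T/2$, put
$$v_r=E[S_{r,T}\Psi\mid\mathcal F_r]-E\Psi,\qquad e_r=\|v_r\|_2^2 .$$
All indices below lie in this range. Lemma 3 gives $\|v_r\|_4\le C$. Since $v_r=E[S_{r,r+1}v_{r+1}\mid\mathcal F_r]$, (2.4) gives
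$$\Delta_r:=\|S_{r,r+1}v_{r+1}-v_r\|_2^2=e_{r+1}-e_r .\tag{4.1}$$
Because of the truncation, $S_{r+1,T}\Psi$ is $\mathcal G_r$-measurable. By (3.1) with $M=0$, so is $v_{r+1}$.

**Step 2: decorrelation at a fixed point.** We show that, uniformly in $r$ and $T$,
$$\|E[v_{r+L}\mid\mathcal F_r]\|_2\ \text{ decays rapidly in }L.\tag{4.2}$$
Shift the time origin to $r$. Then $\tilde G$ uses only noise at positive times, and $S_{r+L,T}\Psi$ becomes a chain $\Psi^0$ starting at $L$. Define $\Psi^\lambda$ in the same way, with the flow of $W^\lambda$ and with coefficients built from $\tilde G+(1-\lambda)R+\lambda R'$.

Now $\Psi^1$ is the same functional of $(w',R')$ as $\Psi^0$ is of $(w,R)$. Hence $E[\Psi^1\mid\mathcal F_0]=E\Psi^0=E\Psi$. The norm in (4.2) is therefore at most
$$\int_0^1\|E[\partial_\lambda\Psi^\lambda\mid\mathcal E_L]\|_2\,d\lambda .$$
By (2.6), $\partial_\lambda\Psi^\lambda$ is a finite sum of terms of two kinds. The first are chains in which one coefficient is a derivative of $(R'-R)(t_i)$. The second are integrals, over times $t\ge L$, of chains with one extra factor $(W'-W)(t)\cdot\nabla_x$. Lemma 3 bounds the last display by
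$$C\sup_{t\ge L}[R'(t)-R(t)]_{k',p'}+C\int_L^\infty[W'(t)-W(t)]_{k',p'}\,dt$$
for some $k',p'$. Now (2.3) proves (4.2).

**Step 3: the loss of norm controls the motion.** By Lemma 2(ii) and the inclusion $\mathcal F_r\subset\mathcal G_r$,
$$\nabla v_r(0)=E\big[(S_{r,r+1}v_{r+1}-v_r)(0)\,\Pi\bigm|\mathcal F_r\big].$$
Fix $1<p<p_1<2$. Hölder's inequality gives $\|\nabla v_r\|_{p_1}\le C\Delta_r^{1/2}$. We also have
$$S_{r,r+1}v_{r+1}-v_{r+1}=\int_r^{r+1}S_{r,t}\big(W(t)\cdot\nabla v_{r+1}\big)\,dt .$$
By (2.4), the $L^p$ norm of the right side is at most $C\|\nabla v_{r+1}\|_{p_1}$. Therefore
$$\|v_{r+1}-v_r\|_p\le\Delta_r^{1/2}+C\Delta_{r+1}^{1/2}.$$
Summing, and using the Cauchy–Schwarz inequality and (4.1), we obtain
$$\|v_{r+L}-v_r\|_p^2\le CL\,(e_{r+L+1}-e_r).\tag{4.3}$$

**Step 4: iteration.** Fix $\eta\in(0,1)$ and take $p=4/(2+\eta)$. Interpolation with the $L^4$ bound gives $e_r^{1+\eta}\le C\|v_r\|_p^2$. Write
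$$v_r=E[v_r-v_{r+L}\mid\mathcal F_r]+E[v_{r+L}\mid\mathcal F_r].$$
Fix $N>(1+\eta)/\eta$. Then (4.2) and (4.3) give
$$e_r^{1+\eta}\le CL\,(e_{r+L+1}-e_r)+CL^{-N}.\tag{4.4}$$

Take $L=\lceil T^{1/4}\rceil$, and suppose that $e_0\ge L^{-1/\eta}$. The sequence $e_r$ is nondecreasing. So for large $T$ the last term of (4.4) is at most half the left side, and
$$e_{r+L+1}\ge(1+cL^{-2})\,e_r .$$
This can be iterated at least $cL^3$ times, which produces an $e_r\ge L^{-1/\eta}\exp(c'L)$. For large $T$ this contradicts $e_r\le C$. Hence $e_0\le T^{-1/(4\eta)}$ for large $T$. Since $\eta$ is arbitrary, the proposition follows. ∎

## 5. Correctors and proof of (a)

From now on the flow is that of $W$. We consider regular fields $F(t,x,\theta)$ that are $\mathcal F_t$-adapted and also stationary in $t$, and we take jointly measurable versions. Define
$$(P_uF)(t)=E[S_{t,t+u}F(t+u)\mid\mathcal F_t],\qquad\bar P_uF=P_uF-EF .$$
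The operators $P_u$ form a semigroup. By (2.4) they preserve means and contract $\|\cdot\|_p$.

A *local operation* is $\partial_{x_i}$, $\partial_{\theta_i}$, or multiplication by a derivative of an entry of $H$. A *word* $F_{\mathbf u}$, with $\mathbf u=(u_1,\dots,u_j)\in[0,\infty)^j$, is obtained from the constant $1$ by applying, in some order, finitely many local operations and the operators $\bar P_{u_1},\dots,\bar P_{u_j}$.

**Proposition 5.** For every word and all $k,p$, the norm $[F_{\mathbf u}]_{k,p}$ decays rapidly in $|\mathbf u|$.

*Proof.* We first show that, for every $N$ (in the sense of §2),
$$[F_{\mathbf u}]_{k,p}\le C\langle\mathbf u\rangle^{A},\qquad[\bar P_TF_{\mathbf u}]_{0,2}\le C\langle\mathbf u\rangle^{A}\langle T\rangle^{-N},\tag{5.1}$$
where $A$ depends only on the word and on $k$.

Consider a word built with $P$ in place of $\bar P$. By the tower property, its value at time $t$ is the conditional expectation, given $\mathcal F_t$, of the same expression with $S$ in place of $P$. Move all $\theta$-derivatives to the right, using (2.6) and Leibniz's rule. The result is a finite sum of integrals of chains starting at $t$. Their types are fixed, their coefficients are as in Proposition 4, and the domains of integration have volume at most $C\langle\mathbf u\rangle^A$. The same holds for each derivative of the word. Lemma 3 and Proposition 4 therefore give (5.1) for such words.

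For a general word, expand $\bar P=P-E$. This gives a finite sum of $P$-words, each multiplied by $\theta$-derivatives of means of other $P$-words. These factors are deterministic and independent of $x$. They and their derivatives are polynomially bounded in $\mathbf u$. So (5.1) holds in general.

We now argue by induction on the length of the word. Local operations preserve rapid decay, by Hölder's inequality. Suppose $F_{\mathbf u}$ decays rapidly. Then $[\bar P_TF_{\mathbf u}]_{0,2}$ decays rapidly in $T+|\mathbf u|$: use contractivity if $T\le|\mathbf u|$, and the second bound in (5.1) otherwise. All higher norms of the word $\bar P_TF_{\mathbf u}$ grow at most polynomially, by the first bound in (5.1). Hölder's inequality and (2.2) then give rapid decay in every norm. ∎

Let $\mathcal C$ be the linear span of the fields $\int_{[0,\infty)^j}F_{\mathbf u}\,d\mathbf u$, with $j\ge0$. By Proposition 5 these fields are regular. The space $\mathcal C$ is stable under local operations and under
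$$\mathcal QF=\int_0^\infty\bar P_uF\,du .$$
The field $\mathcal QF$ is centred, and the semigroup property gives
$$\mathcal QF=P_t\mathcal QF+\int_0^tP_u(F-EF)\,du .\tag{5.2}$$
Proposition 5 also shows that, for $F\in\mathcal C$ and any composition $B$ of local operations,
$$[\bar P_uF]_{k,p}\ \text{ and }\ [\bar P_{u'}B\bar P_uF]_{k,p}\ \text{ decay rapidly in }u\text{ and in }u+u'\text{, respectively.}\tag{5.3}$$

**Proof of (a).** Let $\chi=\mathcal QW$. Since $EW=0$, the integral in (1.2) converges and $a_{ij}=E[W_i\chi_j]$. So $a$ has any prescribed number of derivatives when $n$ is large.

Fix $\theta$ and a unit vector $\zeta$, and put $\psi_j(x)=\zeta\cdot(x+\chi(j,x))$. By (5.2), $\psi_j=E[S_{j,j+1}\psi_{j+1}\mid\mathcal F_j]$. Hence $M_j=\psi_j(\Phi_{0,j}(0))$ is a martingale. By (2.4), its increments all have the same $L^2$ norm, and $M_j-\zeta\cdot\Phi_{0,j}(0)$ is bounded in $L^2$. Using (2.4) once more,
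$$E(M_1-M_0)^2=\lim_{j\to\infty}\frac{E(\zeta\cdot\Phi_{0,j}(0))^2}{j}=\lim_{j\to\infty}2\int_0^j\Big(1-\frac uj\Big)E[(\zeta\cdot W)P_u(\zeta\cdot W)]\,du=2\,\zeta\cdot a\zeta .$$
The field $\chi(1,\cdot)$ is $\mathcal G_0$-measurable by (3.1). Lemma 2(ii) gives $\nabla\psi_0(0)=E[(M_1-M_0)\Pi\mid\mathcal F_0]$. The left side has mean $\zeta$, because $\chi$ is stationary. The Cauchy–Schwarz inequality yields
$$1\le2\,(\zeta\cdot a\zeta)\,E|\Pi|^2 ,$$
and $E|\Pi|^2$ is bounded uniformly in $\theta$. ∎

## 6. Proof of (b)

By stationarity we may start at $(\tau_0,y)=(0,0)$, after translating $\vartheta$. The constants below depend on $\vartheta$ only through bounds on its derivatives. Put $X_t=\varepsilon^{-1}x_\varepsilon(\varepsilon^2t)$. Fix an arbitrary horizon $\tau_*$ and consider $0\le t\le\tau_*/\varepsilon^2$.

### 6.1 Fields along the true path

By (2.1), $|\dot X_t|\le\Lambda(t)\langle X_t\rangle^{1/2}$, where the moments of $\Lambda(t)$ are bounded uniformly in $t$ and $\varepsilon\le1$. Hence
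$$\|X_t\|_{L^p}\le C\,t\langle t\rangle.\tag{6.1}$$
Applying (2.1) again, for all $\delta>0$ and $p$ there is $p'$ such that
$$\|F(t,X_t,\vartheta(\varepsilon X_t))\|_{L^p}\le C\varepsilon^{-\delta}[F]_{1,p'}.\tag{6.2}$$

We now view fields as functions of $(t,x,y)$ by setting $\theta=\vartheta(y)$. Put $U_j=\sum_l\partial_{y_l}H_{lj}$, so that $V_\varepsilon=W+\varepsilon U$ at $y=\varepsilon x$.

We use finite sums $\phi=\sum g(\tau,y)F(t,x,\vartheta(y))$, with $F\in\mathcal C$ and deterministic coefficients $g$. The coefficients, and those of their derivatives that occur, are polynomially bounded. The operator $\mathcal Q$ acts on the factors $F$. We write $\bar\phi(\tau,y)$ for the mean of $\phi$ at fixed arguments, and $\phi[t]$ for its value at $(t,x,\tau,y)=(t,X_t,\varepsilon^2t,\varepsilon X_t)$.

The derivative along the path is $\partial_t+W\cdot\nabla_x+\mathcal A_\varepsilon$, where
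$$\mathcal A_\varepsilon=\varepsilon\mathcal A_1+\varepsilon^2\mathcal A_2,\qquad\mathcal A_1=U\cdot\nabla_x+W\cdot\nabla_y,\qquad\mathcal A_2=U\cdot\nabla_y+\partial_\tau .$$

**Lemma 6.** Let $\psi,F$ be regular, adapted and stationary in time, and let $g$ be a $C^1$ coefficient. Fix $s\le t$, and put $z(r)=\big(P_{t-r}\psi+\int_0^{t-r}P_uF\,du\big)(r)$. Then
$$E\Big[(g\psi)[t]-(gz)[s]-\int_s^t\big(\mathcal A_\varepsilon(gz)-gF\big)[r]\,dr\Bigm|\mathcal F_s\Big]=0 .$$

*Proof.* Let $Z(r)=S_{r,t}\psi(t)+\int_r^tS_{r,r'}F(r')\,dr'$. Pathwise, $Z$ is absolutely continuous in $r$ with values in $C^1_{\rm loc}$. It satisfies $(\partial_r+W\cdot\nabla_x)Z=-F$ and $Z(t)=\psi(t)$. By the chain rule, the expression inside the conditional expectation vanishes if $z$ is replaced by $Z$. All terms are integrable, by (2.1) and (6.1).

Now $z(r)=E[Z(r)\mid\mathcal F_r]$, while $X_r$ and the coefficients of $\mathcal A_\varepsilon$ at time $r$ are $\mathcal F_r$-measurable. The tower property therefore lets us replace $Z$ by $z$. ∎

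Say that a process has *drift* $\phi$ if subtracting $\int_0^t\phi[r]\,dr$ makes it a martingale. By (5.2) and Lemma 6, $(\mathcal Q\phi)[t]$ has drift $\bar\phi-\phi+\mathcal A_\varepsilon\mathcal Q\phi$.

### 6.2 Perturbed test functions

Given a smooth $f(\tau,y)$, put $f_{-1}=0$, $f_0=f$, and
$$\phi_j=\mathcal A_1f_{j-1}+\mathcal A_2f_{j-2},\qquad f_j=\mathcal Q\phi_j\qquad(j\ge1).$$
Then $\bar\phi_1=0$ and $f_1=\chi\cdot\nabla f$. Adding the drifts, we find that
$$\sum_{j=0}^J\varepsilon^jf_j[t]\quad\text{has drift}\quad\sum_{j=2}^J\varepsilon^j\bar\phi_j+\varepsilon^{J+1}\phi_{J+1}+\varepsilon^{J+2}\mathcal A_2f_J .\tag{6.3}$$
For $J\le2$ this involves at most two derivatives of $\vartheta$.

Antisymmetry of $H$ gives $\operatorname{div}_xU=-\operatorname{div}_yW$. By stationarity in $x$,
$$E[U\cdot\nabla_xf_1]=-E[f_1\operatorname{div}_xU]=E[f_1\operatorname{div}_yW].$$
Since $EU=0$, it follows that
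$$\bar\phi_2=\partial_\tau f+\operatorname{div}_yE[Wf_1]=\partial_\tau f+\mathcal Lf .\tag{6.4}$$

### 6.3 Tightness and identification of the limit

Apply (6.3) with $J=1$ and $f=y_i$. By (6.2), the drift of $X_t+\chi[t]$ is $O(\varepsilon^{1-\delta})$ in $L^p$. Both $\chi[t]$ and the martingale increments over intervals of length at most one are $O(\varepsilon^{-\delta})$ in $L^p$. Use the discrete Burkholder inequality when $t-s\ge1$, and the equation for $X$ when $t-s\le1$. Since $t-s\le\tau_*/\varepsilon^2$, we get $\|X_t-X_s\|_{L^p}\le C\varepsilon^{-\delta}|t-s|^{1/2}$. Equivalently,
$$\|x_\varepsilon(\tau)-x_\varepsilon(\tau')\|_{L^p}\le C\varepsilon^{-\delta}|\tau-\tau'|^{1/2}.\tag{6.5}$$

Next let $f(y)$ be a polynomial of degree at most four, or a function in $C_c^\infty$. Apply (6.3) with $J=2$, together with (6.2), (6.4) and (6.5). For $0\le\tau'\le\tau\le\tau_*$ this gives
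$$\Big\|E\Big[f(x_\varepsilon(\tau))-f(x_\varepsilon(\tau'))-\int_{\tau'}^\tau\mathcal Lf(x_\varepsilon(r))\,dr\Bigm|\mathcal F_{\tau'/\varepsilon^2}\Big]\Big\|_{L^2}\le C_f\,\varepsilon^{3/4}.\tag{6.6}$$

Put $z=x_\varepsilon(\tau')$ and $m_j(h)=E|x_\varepsilon(\tau'+h)-z|^j$. Expand $|y-z|^2$ and $|y-z|^4$ in monomials of $y$. The coefficients are $\mathcal F_{\tau'/\varepsilon^2}$-measurable, and they are $O(\varepsilon^{-1/4})$ in $L^2$ by (6.5). Since $\mathcal L$ has bounded coefficients, (6.6) yields
$$m_2(h)\le C\varepsilon^{1/2}+C\int_0^h(1+m_2),\qquad m_4(h)\le C\varepsilon^{1/2}+C\int_0^h(m_2+m_4).$$
Gronwall's lemma gives $m_4(h)\le C(h^2+\varepsilon^{1/2})$. For $h\ge\varepsilon^{1/3}$ this is at most $Ch^{3/2}$. For $h\le\varepsilon^{1/3}$, the bound $m_4(h)\le Ch^{3/2}$ follows from (6.5) with $\delta=1/24$. Kolmogorov's criterion gives tightness.

By (6.6) with $f\in C_c^\infty$, every limit point solves the martingale problem for $\mathcal L$. The drift of $\mathcal L$ is bounded and Lipschitz. Its diffusion matrix is nonnegative and $C_b^2$, so it has a Lipschitz square root. The martingale problem is therefore well posed [SV, Chapters 5–6]. This proves (b). ∎

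**Remark 7.** Suppose that, in the model of [KC], all wave vectors are parallel to one vector $k_0$. Then all coefficients depend on $x$ only through $k_0\cdot x$, which the frozen flow conserves. So $S_{s,t}$ acts as the identity in every chain. Lemma 3 reduces to Hölder's inequality. Proposition 4 follows from its Step 1, because the truncated chain is independent of $\mathcal F_0$. Sections 5 and 6 then apply unchanged, except that the symmetric part of $a$ is only nonnegative. Thus (b) holds for every field considered in [KC].

## 7. Proof of (c)

We again translate the starting point to $(0,0)$. Constants are uniform under translations of $\vartheta$ and $u_0$, and for bounded horizons $\tau_*$. Put $t_*=\tau_*/\varepsilon^2$.

**Upper bound.** By (a) and parabolic regularity, $\bar u$ has any prescribed number of bounded derivatives when $n$ is large. Apply (6.3) with $f=\bar u$ and $J=4$. By (6.4), $\bar\phi_2=0$. For $j\ge1$ we have $Ef_j[0]=0$, because $f_j$ is centred and $X_0$ is deterministic. The function $\bar\phi_4$ is bounded, and (6.2) controls the last two terms of the drift. Hence
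$$Eu_0(x_\varepsilon(\tau_*))-\bar u(0,0)=-\sum_{j=1}^4\varepsilon^jEf_j[t_*]+\varepsilon^3\int_0^{t_*}E\bar\phi_3[r]\,dr+O(\varepsilon^2).\tag{7.1}$$

We now estimate the terminal terms. Let $g=g(y)\in C_b^1$. For centred $\psi$, Lemma 6 with $F=0$ and $s=0$ gives
$$E(g\psi)[t]=\int_0^tE\big(\mathcal A_\varepsilon(g\bar P_{t-r}\psi)\big)[r]\,dr .\tag{7.2}$$
For general $\psi$, subtract the mean and use (6.2) with $\delta=1/2$. This gives
$$|E(g\psi)[t]|\le C[\psi]_{0,1}+C\varepsilon^{1/2}\int_0^\infty[\bar P_{u'}\psi]_{2,p'}\,du',\qquad t\le t_*.\tag{7.3}$$
By (5.3), it follows that $Ef_j[t_*]=O(1)$ for $1\le j\le4$.

For $f_1=\chi\cdot\nabla\bar u$ we gain one more power of $\varepsilon$. Use (7.2) with $\psi=\chi_i$ and $g=\partial_iu_0$. The field $\varepsilon^{-1}\mathcal A_\varepsilon(g\bar P_u\chi_i)$ is a finite sum of terms $\tilde g\,B\bar P_u\chi_i$. Here $B$ is a composition of local operations, and $\tilde g$ is bounded in $C^1_b$ uniformly in $\varepsilon$. Apply (7.3) to each term. By (5.3), the resulting bounds are integrable in $u$. So $Ef_1[t_*]=O(\varepsilon)$.

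The right side of (7.1) is therefore bounded by
$$C\varepsilon\sup|\bar\phi_3|+C\varepsilon^2,$$
which proves (1.3).

**Symmetric case.** Replace $H$ by $H(t,-x,\theta)$. Then $W(x)$ becomes $-W(-x)$, $U(x)$ becomes $U(-x)$, and the frozen flow is conjugated by $x\mapsto-x$. Under this conjugation $\mathcal A_1$ changes sign, while $\mathcal A_2$ and $\mathcal Q$ are unchanged. By induction, $\phi_j(x)$ becomes $(-1)^j\phi_j(-x)$. So $\bar\phi_3$ changes sign.

On the other hand, the proof of Proposition 5 expresses $\bar\phi_3$ through means of chains, so it depends only on the law of $H$. If that law is reflection invariant, then $\bar\phi_3=0$ and the error is $O(\varepsilon^2)$.

**Lower bound.** Take $u_0\in C_b^\infty$ equal to $|y|^2$ near $0$. Start at $y=0$ at time $\tau=\tau_*-c\varepsilon^2$, with $0<c\le1$. By (6.1), $|Eu_\varepsilon(\tau,0)|\le Cc^2\varepsilon^2$. However,
$$\bar u(\tau,0)=2c\,\varepsilon^2\operatorname{tr}a(\vartheta(0))+O(\varepsilon^4),$$
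and the trace is positive by (a). For small fixed $c$, the difference is at least a positive multiple of $\varepsilon^2$. ∎
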